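\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Rhat}{\widehat{\R}}
\newcommand{\amax}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Convex holonomy, left-orders, and pseudo-Anosov surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zung showed that same-sign surgeries on a pseudo-Anosov mapping torus with orientable weak stable and unstable foliations have left-orderable fundamental groups. His action on $\R$ is a monotone quotient of the action on the leaf space of a taut foliation. We give a short proof of both statements. The sign hypothesis makes the holonomy along each stable segment a convex function, and a single convexity inequality allows us to extend this function to a homeomorphism of the circle. No ergodic theory, partial connections, or Euler classes are needed.
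\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A co-oriented taut foliation of a closed 3-manifold $M$ gives an action of $\pi_1(M)$ on a simply connected, oriented 1-manifold, the leaf space of the lifted foliation. If this space is a line, then $\pi_1(M)$ is left-orderable. The L-space conjecture \cite{BGW,Juh} predicts left-orderability even when the leaf space branches. One way to prove it is to fold the leaf space equivariantly onto a line. Zung \cite{Zung} carried this out for a large family of Dehn surgeries, and we give a simpler proof of his two main theorems.

\begin{thm}[Zung]\label{thm:main}
Let $\phi$ be a pseudo-Anosov map of a closed orientable surface $\Sigma$. Assume that its invariant foliations are orientable and that $\phi$ preserves their orientations. Let $M$ be obtained from the mapping torus $M_\phi$ by surgery on finitely many closed orbits, along non-zero slopes of a common sign. Then $\pi_1(M)$ is left-orderable.
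\end{thm}

Slopes are measured so that zero is the degeneracy slope; see Convention~\ref{conv:slopes}. Anosov maps of the torus are allowed.

\begin{thm}[Zung]\label{thm:main2}
Each such $M$ has a co-oriented taut foliation $\F$ with the following property. If $L$ is the leaf space of $\widetilde\F$, then there is a continuous, monotone surjection $f\colon L\to\R$ which is equivariant for a nontrivial action of $\pi_1(M)$ on $\R$.
\end{thm}

A map is \emph{monotone} if it is non-decreasing along positively oriented transversals. When there is only one orbit the sign condition is vacuous. Applying this to the fixed point $0\in\R^2/\Z^2$ of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, whose degeneracy slope is the meridian of the figure-eight knot, gives Zung's best known application.

\begin{cor}
All nontrivial surgeries on the figure-eight knot have left-orderable fundamental group.
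\end{cor}

Before \cite{Zung}, the corollary was known for slopes in $[-4,4]$ \cite{BGW,CLW} and for integer slopes, by Fenley's work on $\R$-covered Anosov flows \cite{Fen}. Bonatti and Iakovoglou \cite{BI} study the effect of integer surgeries on the holonomies of an Anosov suspension, using maps closely related to those below. Zhao \cite{Zhao} has recently treated monodromies which reverse the orientations of the foliations, by a different method. We know of no proof of Theorems~\ref{thm:main} and~\ref{thm:main2} other than the one in \cite{Zung}.

The geometric plan of our proof is Zung's. One transports an unstable leaf along a stable leaf, stretching part of it each time a surgered orbit is passed. Some points escape to $+\infty$ in finite time, and each is made to return from $-\infty$ at the moment of its escape. The stretch factors, this matching rule, the estimate \eqref{eq:bounds} on the escape time, and the way $f$ is read off from the transport all come from \cite[Section~6]{Zung}. We prove what we need of them from scratch. The simplifications are as follows.

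\begin{itemize}[leftmargin=*]
\item The main difficulty is to show that distinct points escape at distinct times. In \cite{Zung} this is a case analysis resting on equidistribution of singularities, which is obtained from Masur's ergodicity criterion. We observe that the transport maps are \emph{convex}, and the claim becomes the inequality \eqref{eq:convex}. The only dynamical input left is that prongs are dense.
\item We define the transport along a segment by one formula, as a supremum of finite compositions. This replaces the partial connection, the doubling of prongs, and the approximation of paths. The formula applies to segments which end on a surgered orbit, so the Dehn filling relation is an exact identity rather than a limit.
\item All of our maps lie in one group of homeomorphisms of a line, and the action is the monodromy of a developing map. There is no bundle to topologize and no Euler class to compute.
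\end{itemize}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:foliation} recalls the foliation. In Section~\ref{sec:holonomy} we attach a homeomorphism to every stable segment. In Section~\ref{sec:action} we assemble these homeomorphisms into an action and prove the two theorems.

\section{Notation and conventions}\label{sec:notation}

Let $Z\subset\Sigma$ be a finite, nonempty, $\phi$-invariant set containing the singularities and the orbits to be surgered, and put $S=\Sigma\setminus Z$. The invariant measured foliations make $S$ a translation surface. We take the stable leaves to run east--west and the unstable leaves to run north--south. Then $\phi$ has derivative $\operatorname{diag}(\lambda^{-1},\lambda)$ with $\lambda>1$, and each point of $Z$ has a neighbourhood which is a Euclidean cone.

A \emph{prong} is a horizontal or vertical ray leaving a point of $Z$. No horizontal or vertical leaf is closed or joins two points of $Z$, since powers of $\phi$ would make it arbitrarily short. It follows that every prong is dense in $\Sigma$ \cite[Section~1]{MT}.

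We write $M_\phi=(\Sigma\times\R)/(w,t)\sim(\phi(w),t-1)$, and $M^\circ\subset M_\phi$ for the mapping torus of $\phi|_S$. Thus $M$ is a Dehn filling of $M^\circ$.

\begin{conv}[Slopes]\label{conv:slopes}
We follow \cite{Zung}. Let $z\in Z$ have period $m$. Start near $z$ on an eastward prong and follow the suspension flow for time $mq$, where $q\geq0$. Then return to the starting point by a path in $S$ near $z$ which turns clockwise through the angle $2\pi p$. The resulting peripheral curve has slope $(p;q)$.

The slope is \emph{zero} if $p=0$, and otherwise has the sign of $p$. The exception is the slope with $q=0$, which gives the trivial surgery and counts as having either sign. Orbits in $Z$ that are not surgered are given this slope.
\end{conv}

Exchanging east and west reverses the sign of every slope. We may therefore assume that $p>0$ for all the filling slopes. The \emph{weight} of $z\in Z$ is
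\begin{equation}\label{eq:weight}
\alpha(z)=\lambda^{mq/p}\geq1,
\end{equation}
where $(p;q)$ is the filling slope on the orbit of $z$. Let $\amax$ be the largest weight.

A \emph{segment} is an open horizontal arc $\sigma\subset S$ of finite length $|\sigma|$, oriented eastward. Its ends may lie in $Z$. We write $\tau_v(y)=y+v$ and $D_\beta(y)=\beta y$, and products of maps denote composition.

\section{The taut foliation}\label{sec:foliation}

The following construction is standard and goes back to Gabai \cite{Gab}; see also \cite[Chapter~4]{Cal}.

\begin{cnstr}\label{cnstr:foliation}
The horizontal foliation of $S$ suspends to a foliation $W$ of $M^\circ$, co-oriented by the northward direction. A filling curve of slope $(p;q)$ crosses $2p\geq2$ horizontal prongs. Hence $W$ extends to a singular foliation of $M$ with $2p$ prongs along the corresponding core \cite{Fried}.

Split $W$ open along the leaves containing the cores. The result is a lamination whose complementary regions are ideal $2p$-gon bundles over the circle, with sides co-oriented alternately inward and outward. Filling each region with a stack of monkey saddles gives a co-oriented foliation $\F$ of $M$. The splitting is undone by a surjection $\kappa\colon M\to M$, homotopic to the identity, which collapses each region onto its singular leaf. This map takes leaves of $\F$ into leaves of $W$ and weakly preserves the transverse order.
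\end{cnstr}

The leaves of $\F$ are planes and open annuli. A noncompact leaf always meets a closed transversal, so $\F$ is taut. A closed orientable 3-manifold with a foliation having no compact leaves is irreducible \cite{GO}, so $M$ is irreducible.

\section{Holonomy along stable segments}\label{sec:holonomy}

Until Proposition~\ref{prop:H} we assume that $\amax>1$.

\subsection{Jumps}

Let $w\in S$. The vertical leaf through $w$ has at most one end in $Z$. If it has one, let $b=b(w)\neq0$ be the signed height of that end above $w$, and let $\alpha=\alpha(w)$ be its weight. The \emph{jump} at $w$ is the map
\[
J_w(y)=\max\{\,y,\ b+\alpha^{\sgn b}(y-b)\,\},\qquad y\in\R.
\]
If the leaf has no end in $Z$, set $b(w)=\infty$ and let $J_w$ be the identity.

Because $\alpha\geq1$, the map $J_w$ is the identity on the side of $b$ which contains $0$, and in particular on $[-|b|,|b|]$. It is a convex increasing homeomorphism of $\R$ with $J_w(y)\geq y$. We write $w+v$ for the point at signed height $v$ above $w$, provided that the vertical arc between them lies in $S$. From the definition,
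\begin{equation}\label{eq:jump}
J_{w+v}=\tau_{-v}J_w\tau_v,\qquad J_{\phi(w)}=D_\lambda J_wD_\lambda^{-1}.
\end{equation}

\begin{lem}\label{lem:window}
There are constants $\eps,A>0$ such that, for every segment $\sigma$ and every $r>0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $|\sigma|r\leq\eps$, then at most one $w\in\sigma$ has $|b(w)|\leq r$;
\item if $|\sigma|r\geq A$, then some $w\in\sigma$ has $0<b(w)\leq r$ and $\alpha(w)=\amax$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are unchanged when $(\sigma,r)$ is replaced by $(\phi(\sigma),\lambda r)$.

(a) Choose $\delta$ so that the closed $3\delta$-neighbourhoods of the points of $Z$ are disjoint cones, and put $\eps=\delta^2/\lambda$. After applying a power of $\phi$ we have $|\sigma|,r\leq\delta$. If some $w\in\sigma$ has $|b(w)|\leq r$, then $\sigma$ lies in one cone, and every such $w$ lies on a vertical radius of that cone. The horizontal coordinate measured from the apex vanishes on these radii and is strictly increasing along $\sigma$. So $w$ is unique.

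(b) We may assume that $1\leq|\sigma|<\lambda$. Cover the complement of tiny cones about $Z$ by finitely many small rectangles in $S$. Every segment of length at least $1$ crosses one of them from west to east. A southward prong from a point of weight $\amax$ is dense, so an initial piece of it, of some length $R$, crosses each of them from north to south. Take $A=\lambda R$.
\end{proof}

\subsection{The convex map of a segment}

For a segment $\sigma$ and $y\in\R$, define
\[
h_\sigma(y)=\sup\,J_{w_n}\cdots J_{w_1}(y)\ \in\ \R\cup\{+\infty\},
\]
where the supremum is over all finite sequences $w_1,\dots,w_n$ of distinct points of $\sigma$, listed from west to east. The function $h_\sigma$ is non-decreasing, fixes $0$, and satisfies $h_\sigma(y)\geq y$. Compositions and suprema of convex increasing functions are convex, so $h_\sigma$ is convex.

By Lemma~\ref{lem:window}(a), only finitely many $w\in\sigma$ have $|b(w)|\leq r$. Let $h_\sigma^r$ be the composition of their jumps, from west to east. Inserting a jump can only increase a composition, so $h^r_\sigma$ increases to $h_\sigma$ as $r\to\infty$. Moreover,
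\begin{equation}\label{eq:stable}
\text{if $y$ and $h^r_\sigma(y)$ both lie in $[-r,r]$, then $h_\sigma(y)=h^r_\sigma(y)$.}
\end{equation}
Indeed, all the intermediate values then lie in $[-r,r]$, where the omitted jumps are the identity.

Consequently, if $h_\sigma(y)$ is finite, then for every large $r$ the map $h_\sigma$ agrees near $y$ with the homeomorphism $h_\sigma^r$. We regard $h_\sigma$ as a partial map, defined where it is finite. This has two further consequences.

First, if a point $w$ cuts $\sigma$ into a western part $\sigma'$ and an eastern part $\sigma''$, then
\begin{equation}\label{eq:cut}
h_\sigma=h_{\sigma''}J_wh_{\sigma'},
\end{equation}
with equality of domains. To see this, let $r\to\infty$ in the same identity for $h^r$.

Second, there is a \emph{half-turn symmetry}. Exchanging east with west and north with south replaces $J_w(y)$ by $-J_w^{-1}(-y)$. The graph of $h_\sigma$ consists of the pairs $(y,y')$ with $h_\sigma^r(y)=y'$ for all large $r$. So this exchange replaces $h_\sigma(y)$ by $-h_\sigma^{-1}(-y)$.

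\begin{lem}\label{lem:bounds}
The map $h_\sigma$ is an increasing homeomorphism $(-\infty,a_\sigma)\to(a^*_\sigma,\infty)$ for some real numbers $a_\sigma^*<0<a_\sigma$. There are constants $c,C>0$, independent of $\sigma$, such that
\begin{equation}\label{eq:bounds}
c/|\sigma|\leq a_\sigma\leq C/|\sigma|.
\end{equation}
\end{lem}

\begin{proof}
The domain of $h_\sigma$ is open and contains $(-\infty,0]$, and $h_\sigma$ is non-decreasing and locally a homeomorphism. So it is a homeomorphism from an interval $(-\infty,a_\sigma)$ onto an open interval. By the half-turn symmetry the image has the form $(a^*_\sigma,\infty)$, and it remains only to prove \eqref{eq:bounds}.

Put $c=\eps/\amax$, $y=c/|\sigma|$ and $r=\amax y$. By Lemma~\ref{lem:window}(a), $h^r_\sigma$ involves at most one jump, so $y\leq h_\sigma^r(y)\leq\amax y=r$. By \eqref{eq:stable}, $h_\sigma(y)$ is finite.

Put $\mu=(1+\amax)/2>1$, $C=2A\sum_{n\geq0}\mu^{-n}$ and $y=C/|\sigma|$. Divide $\sigma$, from west to east, into segments of lengths $2A/(\mu^ny)$ for $n\geq0$. By Lemma~\ref{lem:window}(b), the $n$th of these contains a point $w_n$ with $\alpha(w_n)=\amax$ and $0<b(w_n)\leq\mu^ny/2$. Then $J_{w_n}(\mu^ny)\geq\mu^{n+1}y$ for all $n$, so $h_\sigma(y)=+\infty$.
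\end{proof}

\subsection{Passing through infinity}

Parameterize $\sigma$ by arclength as $(0,\ell)$. We write $J_t$ for the jump at time $t$, and $h_{s,t}$, $a_{s,t}$, $a^*_{s,t}$ for the data of the subsegment $(s,t)$. For $s<t<u$, comparing domains and images in \eqref{eq:cut} gives
\begin{equation}\label{eq:ends}
J_th_{s,t}(a_{s,u})=a_{t,u},\qquad h_{t,u}J_t(a^*_{s,t})=a^*_{s,u}.
\end{equation}
In particular the left sides are defined. One should think of $a_{0,t}$ as the initial height that escapes to $+\infty$ at time $t$, and of $a^*_{t,\ell}$ as the final height of the point that enters from $-\infty$ at time $t$.

\begin{ex}
A smooth model is the equation $\dot y=y^2$, whose time-$\ell$ map is $y\mapsto y/(1-\ell y)$. This is convex on $(-\infty,1/\ell)$, and $a_{s,t}=-a^*_{s,t}=1/(t-s)$. The rule $a_{0,t}\mapsto a^*_{t,\ell}$ recovers the other branch of the M\"obius transformation. The next lemma shows that the same rule works for $h_\sigma$.
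\end{ex}

\begin{lem}\label{lem:key}
The maps $t\mapsto a_{0,t}$ and $t\mapsto a^*_{t,\ell}$ are decreasing homeomorphisms $(0,\ell]\to[a_\sigma,\infty)$ and $[0,\ell)\to(-\infty,a^*_\sigma]$.
\end{lem}

\begin{proof}
By the half-turn symmetry it suffices to treat $a(t)=a_{0,t}$. For $0<s<\ell$, let $g_s=J_sh_{0,s}$. This is a convex increasing homeomorphism from $(-\infty,a(s))$ onto an interval which is unbounded above. By \eqref{eq:ends},
\[
g_s(a(t))=a_{s,t}\qquad\text{for all }t>s.
\]
Hence $a$ is strictly decreasing. As $t\downarrow s$ we have $a_{s,t}\to\infty$ by \eqref{eq:bounds}, so $a(t)\to a(s)$. Likewise $a(t)\to\infty$ as $t\downarrow0$.

It remains to prove left continuity at $t\in(0,\ell]$. Fix $y<a(t)$ and put $K=h_{0,t}(y)<\infty$. Let $s<t$ be close to $t$, and let $u=(s+t)/2$. Then $y<a(t)<a(u)$, and by \eqref{eq:cut} and \eqref{eq:bounds},
\[
g_s(y)\leq K,\qquad g_s(a(t))\geq\frac{c}{t-s},\qquad g_s(a(u))\leq\frac{2C}{t-s}.
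\]
Since $g_s$ is convex,
\begin{equation}\label{eq:convex}
\frac{a(u)-a(t)}{a(t)-y}\ \leq\ \frac{g_s(a(u))-g_s(a(t))}{g_s(a(t))-g_s(y)}\ \leq\ \frac{2C}{c-(t-s)K}.
\end{equation}
Letting $s\uparrow t$ gives $a(t^-)-a(t)\leq(2C/c)(a(t)-y)$. Now let $y\uparrow a(t)$.
\end{proof}

Let $\Rhat$ be the universal cover of the circle $\R\cup\{\infty\}$. It is a line, and we identify $\R$ with one sheet of it. An increasing homeomorphism of $\R$ has a unique lift to $\Rhat$ which preserves this sheet. In this way we regard $J_w$, $\tau_v$ and $D_\beta$ as elements of $\Homeo^+(\Rhat)$.

\begin{prop}\label{prop:H}
There are homeomorphisms $H_\sigma\in\Homeo^+(\Rhat)$, one for each segment $\sigma$, which fix $0$ and satisfy:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H_\sigma=H_{\sigma''}J_wH_{\sigma'}$ if $w$ cuts $\sigma$ into a western part $\sigma'$ and an eastern part $\sigma''$;
\item $H_{\sigma+v}=\tau_{-v}H_\sigma\tau_v$ if $w+v$ is defined for every $w\in\sigma$;
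\item $H_{\phi(\sigma)}=D_\lambda H_\sigma D_\lambda^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\amax=1$, then every jump is the identity and we take $H_\sigma$ to be the identity. Otherwise, set $a_{t,t}=a^*_{t,t}=\infty$ and define $H_\sigma$ on the circle by
\[
H_\sigma=h_\sigma\ \text{ on }(-\infty,a_\sigma),\qquad H_\sigma(a_{0,t})=a^*_{t,\ell}\ \text{ for }0\leq t\leq\ell.
\]
By Lemmas~\ref{lem:bounds} and~\ref{lem:key}, this is an orientation preserving homeomorphism.

We check the identities on the circle first. By \eqref{eq:jump}, (ii) and (iii) hold for $h_\sigma$ and for the maps of all subsegments. They therefore hold for $H_\sigma$, which is defined from the domains and images of these maps.

On the domain of $h_\sigma$, (i) is \eqref{eq:cut}. Suppose that $w$ occurs at time $s$, and apply $J_wH_{\sigma'}$ and then $H_{\sigma''}$ to $a_{0,t}$. By \eqref{eq:ends} we get
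\begin{align*}
a_{0,t}&\longmapsto a_{s,t}\longmapsto a^*_{t,\ell}&&\text{if }t\geq s,\\
a_{0,t}&\longmapsto J_s(a^*_{t,s})\longmapsto a^*_{t,\ell}&&\text{if }t<s.
\end{align*}
This proves (i) on the rest of the circle.

Finally, lift $H_\sigma$ to $\Rhat$ so that it agrees with $h_\sigma$ on $(-\infty,a_\sigma)\subset\R$. In each identity the two sides lift the same circle map, and they agree at very negative points of the sheet $\R$. So they are equal.
\end{proof}

\section{The action on the line}\label{sec:action}

\subsection{Frames}

Let $X$ be the universal cover of $S$, and pull back the translation structure and the maps $J_w$ and $H_\sigma$ to $X$. The group $\Gamma=\pi_1(M^\circ)$ acts on $X\times\R$ by $g(w,t)=(gw,t-n(g))$. Here $n\colon\Gamma\to\Z$ is a homomorphism and $g$ acts on $X$ as a lift of $\phi^{n(g)}$.

A \emph{frame} is a function $Q\colon X\to\Homeo^+(\Rhat)$ such that
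\begin{equation}\label{eq:frame}
Q(w+v)=Q(w)\tau_v,\qquad Q(w)=Q(w')J_{w'}H_\sigma,
\end{equation}
whenever $w+v$ is defined, and whenever $\sigma$ is a segment running from $w\in X$ to $w'\in X$. No continuity is required.

\begin{lem}\label{lem:frame}
A frame exists, and it is unique up to left multiplication by a constant.
\end{lem}

\begin{proof}
First work in an open rectangle, and prescribe $Q$ at one point. The second equation extends $Q$ along the horizontal through that point, consistently by Proposition~\ref{prop:H}(i). The first equation extends it to the whole rectangle. The second equation then holds on every horizontal, by \eqref{eq:jump} and Proposition~\ref{prop:H}(ii).

So on each rectangle there is exactly one solution with a given value at a given point. Since $X$ is simply connected, a local solution continues uniquely to all of $X$. It satisfies \eqref{eq:frame} along long arcs as well, by subdivision and Proposition~\ref{prop:H}(i).
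\end{proof}

Fix a frame $Q$. For $g\in\Gamma$, the function $w\mapsto Q(gw)D_\lambda^{n(g)}$ is also a frame, by \eqref{eq:jump} and Proposition~\ref{prop:H}(iii). Hence there is a unique $\rho(g)\in\Homeo^+(\Rhat)$ with
\begin{equation}\label{eq:rho}
\rho(g)Q(w)=Q(gw)D_\lambda^{n(g)}\qquad\text{for all }w\in X.
\end{equation}
Applying \eqref{eq:rho} twice shows that $\rho$ is a homomorphism.

\subsection{The filling slopes}

Fix $z\in Z$, with period $m$, filling slope $(p;q)$ and weight $\alpha$. Choose a component of the preimage in $X$ of a small punctured cone about $z$. Its eastward prongs form a sequence $E_j$, $j\in\Z$, which we number counterclockwise. For $u\in E_j$, let $e$ be the segment from the puncture to $u$, and put
\[
Q_j=Q(u)J_uH_e.
\]
By \eqref{eq:frame} and Proposition~\ref{prop:H}(i), this does not depend on $u$. By \eqref{eq:rho}, \eqref{eq:jump} and Proposition~\ref{prop:H}(iii),
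\begin{equation}\label{eq:prongs}
\rho(g)Q_j=Q_kD_\lambda^{n(g)}\qquad\text{whenever }gE_j=E_k.
\end{equation}

\begin{lem}\label{lem:turn}
$Q_j=Q_{j+1}D_\alpha$.
\end{lem}

\begin{proof}
Put $J^\pm(y)=\max\{y,\alpha^{\pm1}y\}$, so that $J^+=D_\alpha J^-$. Take a point $w$ near the puncture on the westward prong between $E_j$ and $E_{j+1}$, and let $\omega$ be the segment from $w$ to the puncture. Take $u\in E_j$ near the puncture, with $e$ as above.

For small $v>0$, the segments $\omega+v$ and $e+v$ are the two parts of a single segment $\sigma$. They are separated by a point with $b=-v$, whose jump is $\tau_{-v}J^-\tau_v$. By \eqref{eq:frame}, \eqref{eq:jump} and Proposition~\ref{prop:H}(i,ii),
\[
Q(w)\tau_v=Q(u+v)J_{u+v}H_\sigma=Q(u)J_uH_eJ^-H_\omega\tau_v.
\]
The same computation with $v<0$ passes south of the puncture, and has $E_{j+1}$ and $J^+$ in place of $E_j$ and $J^-$. Therefore
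\begin{equation}\label{eq:west}
Q_jJ^-H_\omega=Q(w)=Q_{j+1}J^+H_\omega,
\end{equation}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The filling curve at $z$ lifts to a path from $E_0\times\{0\}$ to $E_{-p}\times\{mq\}$. So, up to inversion and conjugacy, it represents an element $g\in\Gamma$ with $gE_{-p}=E_0$ and $n(g)=mq$. By Lemma~\ref{lem:turn} and \eqref{eq:prongs},
\[
\rho(g)\,Q_0D_\alpha^{p}=\rho(g)\,Q_{-p}=Q_0D_\lambda^{mq}.
\]
Since $\alpha^p=\lambda^{mq}$ by \eqref{eq:weight}, $\rho(g)$ is the identity. This holds for every $z\in Z$, so $\rho$ descends to $\pi_1(M)$.

The zero slope gives an element $g_0$ with $g_0E_0=E_0$ and $n(g_0)\neq0$. By \eqref{eq:prongs},
\begin{equation}\label{eq:nontrivial}
\rho(g_0)=Q_0D_\lambda^{n(g_0)}Q_0^{-1}\neq1.
\end{equation}
The group $\Homeo^+(\Rhat)$ is left-orderable, and $M$ is irreducible by Section~\ref{sec:foliation}. Boyer, Rolfsen and Wiest \cite[Theorem~1.1]{BRW} proved that the fundamental group of a compact, connected, orientable, irreducible 3-manifold is left-orderable if it has a nontrivial homomorphism to a left-orderable group. Hence $\pi_1(M)$ is left-orderable.
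\end{proof}

\subsection{The map from the leaf space}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Define $F\colon X\times\R\to\Rhat$ by $F(w,t)=Q(w)(0)$. The maps $J_w$, $H_\sigma$ and $D_\beta$ all fix $0$. So by \eqref{eq:frame} and \eqref{eq:rho}, the function $F$ is constant on the lifted leaves of $W$ and satisfies $F\circ g=\rho(g)\circ F$. Also $F(w+v,t)=Q(w)(v)$, so $F$ is continuous and strictly increasing along northward arcs. In particular $F$ is continuous and its image $I$ is an open interval.

Since $\rho$ kills the kernel of $\Gamma\to\pi_1(M)$, the function $F$ descends to the complement of the lifted cores in $\widetilde M$. By Lemma~\ref{lem:turn} and \eqref{eq:west}, it takes the same value $Q_0(0)$ on all the prongs of $\widetilde W$ at a given lifted core. Extend $F$ over the core by this value. The extension is continuous. Indeed, fix a short vertical arc across each of the $2p$ prongs; a leaf passing close to a given point of the core crosses one of these arcs close to its prong.

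Let $\tilde\kappa\colon\widetilde M\to\widetilde M$ be the equivariant lift of the collapsing map of Construction~\ref{cnstr:foliation}. The function $F\circ\tilde\kappa$ is continuous, equivariant, constant on the leaves of $\widetilde\F$, and non-decreasing along positive transversals. It therefore induces a continuous, monotone, equivariant surjection $f\colon L\to I\cong\R$. The action on $I$ is nontrivial by \eqref{eq:nontrivial}, because $I$ is a neighbourhood of $Q_0(0)$.
\end{proof}

\section{Remarks and questions}

\begin{itemize}[leftmargin=*]
\item The formula \eqref{eq:weight} was used only to kill the filling curves. Any $\phi$-invariant choice of real weights $\alpha(z)\geq1$ gives an action of $\pi_1(M^\circ)$ on $\Rhat$. In this action a peripheral element $g$ with $gE_0=E_k$ is conjugate to the lift of the dilation by $\lambda^{n(g)}\alpha^{-k}$.

\item Zung conjectures that the sign hypothesis can be removed \cite[Section~8]{Zung}. Our argument does not show this. With slopes of both signs some jumps are convex and others concave, and both the definition of $h_\sigma$ and the inequality \eqref{eq:convex} break down.

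\item The constants in \eqref{eq:convex} are uniform over all segments. Can they be used to determine the best regularity of the action, as asked in \cite[Section~8]{Zung}?
\end{itemize}

\end{document}
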